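\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\head}[1]{\vskip.1in\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document} \baselineskip=16pt

\centerline{\LARGE Superconvergence Points of Interpolation}
\smallskip
\centerline{\LARGE at Arbitrary Nodes}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it ABSTRACT. The derivatives of Chebyshev and Jacobi interpolants of analytic functions are known to superconverge at the zeros of the corresponding derivatives of the nodal polynomial. We show that neither the special nodes nor analyticity is needed. For any $N+1$ distinct nodes, $1\le k<r\le N+1$ and $1\le p\le\infty$, the worst-case error of the $k$th derivative on the Sobolev class $W^r_p$ is smaller at these zeros than its maximum by a factor of at least $c_k\sqrt{r(N+1)/(N+2-r)}$. The order of this factor is optimal for all $N$, $r$ and $p$. For analytic functions we find the exact order of the gain for every set of nodes; the smallest possible order is $\sqrt N$.}

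\bigskip
\setcounter{equation}{0}
\setcounter{section}{1}

\noindent{\bf 1. Introduction}

Let $u_N$ be the polynomial of degree at most $N$ that interpolates $u$ at $N+1$ points of $[-1,1]$, and let $\omega$ be the nodal polynomial. Since $u-u_N$ vanishes at the zeros of $\omega$, one may hope that its $k$th derivative is unusually small at the zeros of $\omega^{(k)}$. When $N$ is fixed and the nodes shrink to a point, this follows from Taylor's formula; see Sadiq and Viswanath \cite{sv}. In spectral methods the interval is fixed and $N$ grows, and a different analysis is required.

Zhang \cite{zhang} gave such an analysis for $k=1,2$, four families of Chebyshev nodes, and functions analytic in a Bernstein ellipse. He differentiated Hermite's contour integral, as in \cite{rw}, and observed that its largest term disappears at the zeros of $\omega^{(k)}$. For the Chebyshev points of the first kind his error bound there is smaller than his global bound by a factor of order $N^2$. Wang, Zhao and Zhang \cite{wzz} extended this work to Jacobi--Gauss-type nodes. Special Hermite interpolants and fractional derivatives were treated in \cite{dzz,zz}. These results rest on analyticity and on estimates of classical polynomials on the ellipse.

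For functions with an isolated singularity, local superconvergence of Jacobi projections is studied in \cite{wang,xklw}. For arbitrary nodes, Shadrin \cite{shadrin} proved the sharp global bound
$$
\|(u-u_N)^{(k)}\|_\infty\le \frac{\|\omega^{(k)}\|_\infty}{(N+1)!}\,\|u^{(N+1)}\|_\infty ,
$$
and Xiang \cite{xiang} used Peano kernels to estimate $u-u_N$ under limited regularity. We know of no earlier result that measures the gain at the zeros of $\omega^{(k)}$, as $N$ grows, for general nodes.

In this paper we allow all nodes, all derivatives, and all Sobolev classes $W^r_p$ with $k<r\le N+1$. Our main result is that the zeros of $\omega^{(k)}$ always gain a factor of order at least
$$
\gamma=\sqrt{\frac{r(N+1)}{N+2-r}},
$$
and that no larger order holds for all nodes. The gain is local: it is already seen when each zero is compared with two nearby points. For nodes of Chebyshev type we obtain a larger factor, which contains the orders $N$ and $N^2$ of the analytic theory. Section 2 proves the error estimates, Section 3 proves their optimality, and Section 4 gives two examples.

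Throughout, $k\ge1$ is fixed, $n=N+1$, and $1/p+1/q=1$. Positive constants $c,C$ depend only on $k$, and on the parameters $\sigma$ and $\rho$ where these occur. They never depend on $n$, $r$, $p$ or the nodes. We write $a\asymp b$ for $cb\le a\le Cb$. Square brackets denote divided differences, and $x^{(l)}$ inside them is the point $x$ repeated $l$ times.

\bigskip
\setcounter{equation}{0}
\setcounter{section}{2}

\noindent{\bf 2. Interpolation at Arbitrary Nodes}

\vskip.05in

Let $X=\{x_1,\dots,x_n\}\subset[-1,1]$ consist of $n>k$ distinct nodes, let $\omega(x)=\prod_j(x-x_j)$, and let $Z$ be the set of the $n-k$ zeros of $\omega^{(k)}$. For a class $\F$ of functions and $x\in[-1,1]$, put
$$
\E(x)=\sup_{u\in\F}|(u-u_N)^{(k)}(x)|,\qquad g_l(x)=\sup_{u\in\F}|u[X,x^{(l+1)}]| .
$$
We measure superconvergence by the {\it gain}
$$
\Gamma(X)=\frac{\sup_{x\in[-1,1]}\E(x)}{\max_{t\in Z}\E(t)} .
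$$
This is a ratio of true worst-case errors, not of upper bounds for them.

\head{2.1. Statement of the Results}

\head{2.1.1. Finite smoothness}. Let $\F$ consist of all $u$ such that $u^{(r-1)}$ is absolutely continuous and $\|u^{(r)}\|_{L^p(-1,1)}\le1$. Set
$$
m=n-r+1,\qquad \gamma=\sqrt{rn/m},\qquad\text{so that}\quad \sqrt r\le\gamma\le r .
$$

\head{Theorem 2.1}. For all $k<r\le n$ and $1\le p\le\infty$,
$$
c\,\gamma\ \le\ \inf_X\Gamma(X)\ \le\ C\,\gamma .
$$

{\it Remark 2.1}. The optimal gain has order $\sqrt r$ for $r\le n/2$, and it rises to order $n$ at $r=n$. Thus a gain that tends to infinity for all nodes occurs exactly when $r\to\infty$. This covers $C^\infty$ functions, for which $r$ may grow with $N$. For badly placed nodes the interpolants may diverge; the comparison of errors holds regardless.

\vskip.05in

The lower bound comes from a pointwise description of $\E$. For $1\le j\le k$ define
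\begin{equation}\label{A}
A_j=\Big(2(\omega^{(j)})^2-\omega^{(j-1)}\omega^{(j+1)}\Big)^{1/2}.
\end{equation}
If $P=\omega^{(j-1)}$, then $P'^2-PP''=P^2\sum_\zeta(x-\zeta)^{-2}$, where $\zeta$ runs over the zeros of $P$. Hence $A_j\ge|\omega^{(j)}|$. The function $A_k$ is an envelope of $\omega^{(k)}$: it equals $\sqrt2\,|\omega^{(k)}|$ at the zeros of $\omega^{(k-1)}$, and it does not vanish on $Z$.

\head{Theorem 2.2}. Let $8k\le r\le n$. For every $X$ and every $x\in[-1,1]$,
\begin{equation}\label{pointwise}
\big|\,\E(x)-|\omega^{(k)}(x)|\,g_0(x)\,\big|\le \frac C\gamma\,A_k(x)\,g_0(x).
\end{equation}

Next put $\lambda(x)=\big(\sum_\zeta(x-\zeta)^{-2}\big)^{1/2}$, where $\zeta$ runs over the zeros of $\omega^{(k-1)}$. Each $t\in Z$ lies between two of these zeros, and both are at distance at least $1/\lambda(t)$ from $t$. So we may define the {\it local gain}
$$
\Gamma_t=\frac{\min_\pm\E\big(t\pm\frac1{2\lambda(t)}\big)}{\E(t)},\qquad t\in Z .
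$$

\head{Theorem 2.3}. There is $r_0=r_0(k)$ such that the following hold for $r_0\le r\le n$ and every $X$.

(a) $\Gamma_t\ge c\gamma$ for every $t\in Z$.

(b) If $0<\epsilon\le1$ and $x\in[-1,1]$ satisfies $|x-t|\ge\epsilon/\lambda(t)$ for all $t\in Z$, then
$$
\E(x)\ge(\epsilon/5-C/\gamma)\,A_k(x)\,g_0(x).
$$

By (\ref{pointwise}), $\E\le CA_kg_0$ everywhere. Part (b) says that the error falls far below this envelope only near $Z$.

\head{2.1.2. Nodes of Chebyshev type}. Suppose that
\begin{equation}\label{cheb}
x_j=\cos\theta_j,\qquad \theta_j\in[0,\pi],\qquad |\theta_j-j\pi/n|\le\sigma/n .
\end{equation}
This includes the four families of \cite{zhang} and, by \cite[Theorem 8.9.1]{szego}, the Jacobi--Gauss-type nodes with fixed parameters.

\head{Theorem 2.4}. Assume (\ref{cheb}) and $r_1(k,\sigma)\le r\le n$. Then for every $t\in Z$,
$$
\Gamma_t\ge c\,r\sqrt{\frac nm}\ \frac{r+n\sqrt{1-t^2}}{1+n\sqrt{1-t^2}} .
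$$

{\it Remark 2.2}. For $r\approx n/2$ this factor has order $N$ in the interior and $N^2$ within $O(N^{-2})$ of the endpoints. For $r=n$ the orders are $N^{3/2}$ and $N^{5/2}$.

\head{2.1.3. Analytic functions}. Let $E_\rho$, $\rho>1$, be the ellipse with foci $\pm1$ and sum of semiaxes $\rho$. Its distance from $[-1,1]$ is $D_\rho=\frac12(\rho+\rho^{-1})-1$.

\head{Theorem 2.5}. Let $\F$ be the class of functions analytic and bounded by $1$ inside $E_\rho$, and let $d(X)=\sup_{u\in\F}|u[X]|$. For $n\ge n_0(k,\rho)$ and every $X$,
\begin{equation}\label{analytic}
\sup_{[-1,1]}\E\asymp d(X)\,\|\omega^{(k)}\|_{L^\infty(-1,1)},\qquad
\E(t)\asymp d(X)\,|\omega^{(k-1)}(t)|\quad(t\in Z).
\end{equation}
Moreover, $\inf_X\Gamma(X)\asymp\sqrt n$.

\head{2.2. Analysis}

\vskip.05in

Differentiating $u(x)-u_N(x)=\omega(x)\,u[X,x]$ gives
\begin{equation}\label{leibniz}
(u-u_N)^{(k)}(x)=\sum_{l=0}^k\frac{k!}{(k-l)!}\,\omega^{(k-l)}(x)\,u[X,x^{(l+1)}],
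\end{equation}
and therefore
\begin{equation}\label{basic}
\big|\,\E(x)-|\omega^{(k)}(x)|\,g_0(x)\,\big|\le k!\sum_{l=1}^k|\omega^{(k-l)}(x)|\,g_l(x).
\end{equation}

{\bf Main idea}. As in \cite{zhang}, the term $l=0$ drops out on $Z$. For analytic functions the other terms are controlled by $g_{l+1}\le 2g_l/D_\rho$. A Sobolev class has no ellipse, but we show that a similar inequality holds with $D_\rho$ replaced by the distance $\delta(x)$ from $x$ to a certain subset of the upper half-plane. We then bound $\delta(x)$ from below, using only that the zeros of $\omega$ are real.

Let $Y$ be a list of $\nu+1$ real knots, let $1\le r\le\nu$, and suppose that no knot occurs more than $r$ times. The Peano kernel of the divided difference on $Y$ is
$$
K_r(\xi)=K_r^Y(\xi)=\frac{(\,\cdot-\xi)_+^{r-1}[Y]}{(r-1)!},\qquad u[Y]=\int u^{(r)}K_r .
$$
We use the following standard facts \cite{deboor,cs}. The kernel is a compactly supported spline. It is of class $C^{r-1-\mu}$ at a knot of multiplicity $\mu$, and $K_r'=-K_{r-1}$ off the knots. The B-spline $\nu!K_\nu$ is a probability density. Finally, $K_r$ has at most $\nu-r$ sign changes, because it is a combination of $\nu-r+1$ consecutive B-splines. Counting intervals of monotonicity, we get
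\begin{equation}\label{var}
\|K_r^{(j)}\|_1\le2(\nu-r+j)\,\|K_r^{(j-1)}\|_\infty\qquad\text{if $j\ge1$ and $K_r\in C^j$.}
\end{equation}
Norms of kernels are taken over $\mathbb R$ unless an interval is shown.

For $z=\xi+i\eta$ with $\eta>0$ define
$$
W(z)=\prod_{y\in Y}(z-y),\qquad
\kappa_Y(z)=\sum_{y\in Y}\frac{\eta^2}{|z-y|^2}=\eta\,\frac{\partial}{\partial\eta}\log|W(z)| .
$$
The function $\kappa_Y$ is nondecreasing in $\eta$, and it is at least the multiplicity of $\xi$ in $Y$. The constants in the next two lemmas are absolute.

\head{Lemma 2.1}. Let $1\le s<r$, $h>0$, $\xi\notin Y$, and $\kappa_Y(\xi+ih)\le r-s-1$. Then
$$
|K_r^{(s)}(\xi)|\le2\,r^{s+1}h^{-s-1/q}\,\|K_r\|_q .
$$

Proof: Up to sign, $(r-s-1)!\,K_r^{(s)}(\xi)$ is the sum of the residues of $(z-\xi)^{r-s-1}/W(z)$ to the right of $\xi$. Integrating along the line ${\rm Re}\,z=\xi$ gives
\begin{equation}\label{vertical}
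|K_r^{(s)}(\xi)|\le\frac1{\pi(r-s-1)!}\int_0^\infty\frac{\eta^{r-s-1}}{|W(\xi+i\eta)|}\,d\eta .
\end{equation}
The Peano formula for $u(y)=1/(z-y)$ reads $1/W(z)=r!\int K_r(y)(z-y)^{-r-1}dy$. By H\"older's inequality,
\begin{equation}\label{holder}
|W(\xi+i\eta)|^{-1}\le\pi\,r!\,\eta^{-r-1/q}\,\|K_r\|_q .
\end{equation}
The hypothesis makes the integrand in (\ref{vertical}) nondecreasing on $(0,h]$, so there we bound it by its value at $h$. By (\ref{holder}), each of the integrals over $(0,h)$ and $(h,\infty)$ is at most $\pi\,r!\,h^{-s-1/q}\|K_r\|_q$. Since $r!/(r-s-1)!\le r^{s+1}$, the lemma follows. \eop

\head{Lemma 2.2}. Let $x\in\mathbb R$ and $h>0$, and assume one of the following:

(a) $r\ge8$, and $\kappa_Y(\xi+ih)\le r/2$ for $|\xi-x|\le h$;

(b) $\kappa_Y(\xi+ih)\le2r-\nu-4$ for all real $\xi$.

\noindent Then
$$
\|K_r'\|_{L^q(x-h/80,\,x+h/80)}\le C\,\frac rh\,\|K_r\|_q .
$$

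Proof: Write $K=K_r$.

(a) We approximate $K$ by a Taylor polynomial, as in the classical Gorny--Cartan inequalities. Let $s=\lfloor r/4\rfloor$, so that $r\le6s$ and $r-s-1\ge r/2$. Let $d=h/40$ and $J=[x-d,x+d]$. Then $K\in C^s(J)$, and Lemma 2.1 applies on $J$. Write $K=Q+R$, where $Q$ is the Taylor polynomial of degree $s-1$ at $x$. Both $\|R\|_{L^q(J)}$ and $(d/s)\|R'\|_{L^q(J)}$ are at most
$$
(2d)^{1/q}\,\frac{d^s}{s!}\,2r^{s+1}h^{-s-1/q}\|K\|_q\le12s\Big(\frac{6e}{40}\Big)^s\|K\|_q\le12\|K\|_q .
$$
In particular $\|Q\|_{L^q(J)}\le13\|K\|_q$. Bernstein's inequality $\|\phi'\|_q\le s\|\phi\|_q$ for trigonometric polynomials of degree $s$ \cite[Chapter 4]{dl}, applied to $\phi(\theta)=Q(x+d\cos\theta)\sin\theta$, gives
$$
\|Q'\|_{L^q(x-d/2,\,x+d/2)}\le C(s/d)\|Q\|_{L^q(J)} .
$$
Adding the bounds for $Q'$ and $R'$ proves the claim.

(b) Let $s=\nu-r+3$ and $B=r/h$. The hypothesis is $\kappa_Y(\xi+ih)\le r-s-1$, so $K\in C^s(\mathbb R)$. For $2\le j\le s$, apply Lemma 2.1 with $(r,s,q)$ replaced by $(r-1,j-1,1)$, and then use (\ref{var}):
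\begin{equation}\label{supj}
\|K^{(j)}\|_\infty\le2B^j\|K'\|_1\le8sB^j\|K\|_\infty .
\end{equation}
We use the Kolmogorov--Stein inequality \cite{stein},
\begin{equation}\label{ks}
\|f'\|_q\le\frac\pi2\,\|f\|_q^{1-1/s}\|f^{(s)}\|_q^{1/s},\qquad1\le q\le\infty .
\end{equation}
With $q=\infty$ it gives $\|K'\|_\infty\le CB\|K\|_\infty$. Thus $|K|\ge\frac12\|K\|_\infty$ on an interval of length $c/B$, and so $\|K\|_\infty\le CB^{1/q}\|K\|_q$. By (\ref{var}) and (\ref{supj}), $\|K^{(s)}\|_1\le32s^2B^{s-1}\|K\|_\infty$. Hence
$$
\|K^{(s)}\|_q\le\|K^{(s)}\|_1^{1/q}\|K^{(s)}\|_\infty^{1/p}\le32s^2B^{s-1/q}\|K\|_\infty\le Cs^2B^s\|K\|_q .
$$
A second use of (\ref{ks}) gives $\|K'\|_q\le CB\|K\|_q$. \eop

\head{Lemma 2.3}. Let $Y'$ be $Y$ with one more knot $x$, and suppose that all multiplicities in $Y'$ are less than $r$. For every $d>0$,
$$
\|K_r^{Y'}\|_q\le\frac4d\,\|K_r^Y\|_q+\frac2r\,\|(K_r^Y)'\|_{L^q(x-2d,\,x+2d)} .
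$$

Proof: Translate so that $x=0$, and write $K=K_r^Y$, which is a Lipschitz function. Let $u^{(r)}=f\in C_c^\infty(\mathbb R)$ with $\|f\|_p\le1$. Then $u[Y']=v[Y]$, where $v(\xi)=u[0,\xi]=\int_0^1u'(\alpha\xi)\,d\alpha$. We have
$$
v^{(r)}=w',\qquad w(\xi)=\int_0^1\alpha^{r-1}f(\alpha\xi)\,d\alpha,\qquad \xi w'=f-rw .
$$
Minkowski's inequality gives $\|w\|_p\le1/(r-1/p)\le2/r$, and therefore $\|\xi w'\|_p\le3$. Let $\chi$ be $1$ on $[-d,d]$, $0$ outside $[-2d,2d]$, and linear in between. Then
$$
|u[Y']|=\Big|\int K(1-\chi)w'-\int(K\chi)'w\Big|
\le\frac3d\|K\|_q+\frac2r\Big(\frac1d\|K\|_q+\|K'\|_{L^q(-2d,2d)}\Big).
$$
Take the supremum over $f$. \eop

\vskip.1in

We return to the nodes $X$ and the Sobolev class, and assume $8k\le r\le n$. Write $\kappa=\kappa_X$ and $L=2k+3$, and define
$$
\tau=\begin{cases}n-Lm,&16Lm\le n,\\ r/4,&16Lm>n,\end{cases}
\qquad
\delta(x)=\inf\{|z-x|:\ {\rm Im}\,z>0,\ \kappa(z)\ge\tau\}.
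$$
In both cases
\begin{equation}\label{tau}
\tau\ge r/4\ge2,\qquad 0<n-\tau\le16Lm .
\end{equation}
So $0<\delta(x)<\infty$. Also $|\delta(x)-\delta(y)|\le|x-y|$.

\head{Lemma 2.4}. For $x\in[-1,1]$ and $0\le l<k$ we have $g_{l+1}(x)\le Cg_l(x)/\delta(x)$.

Proof: Let $Y=(X,x^{(l+1)})$. Then $\nu=n+l$, $g_l(x)=\|K_r^Y\|_q$, and $\kappa_Y\le\kappa+l+1$. Put $h=\delta(x)/8$. It suffices to verify (a) or (b) of Lemma 2.2, for then Lemma 2.3 with $d=h/160$ gives the result.

Suppose $\tau=r/4$. For $|\xi-x|\le h$ we have $\kappa(\xi+ih)<r/4$. Since $l+1\le k\le r/4$, condition (a) holds.

Now suppose $\tau=n-Lm$. If $\kappa(\xi+ih)\le\tau$ for all real $\xi$, then (b) holds, because $2r-\nu-4=n-2m-l-2$ and $Lm\ge2m+2l+3$. Otherwise $\kappa(\xi_0+ih)>\tau$ for some $\xi_0$, and then $|\xi_0-x|\ge7h$. Every node with $|x_j-\xi_0|\ge h$ contributes at least $1/2$ to
$$
\sum_j\frac{(\xi_0-x_j)^2}{(\xi_0-x_j)^2+h^2}=n-\kappa(\xi_0+ih)<\frac n{16},
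$$
so there are fewer than $n/8$ such nodes. All other nodes are at distance at least $5h$ from $[x-h,x+h]$. For $\xi$ in that interval, $\kappa(\xi+ih)\le n/8+n/26\le r/4$, since $r\ge15n/16$. Again (a) holds. \eop

\head{Lemma 2.5}. For $x\in[-1,1]$ and $0\le j<k$ we have $\gamma\,|\omega^{(j)}(x)|\le C\delta(x)A_{j+1}(x)$.

Proof: Fix $z=\xi+i\eta$ with $\eta>0$ and $\kappa(z)\ge\tau$. For a nonconstant polynomial $P$ with real zeros $\zeta$, put $G=P'/P$ and
$$
\kappa_P=\sum_\zeta\frac{\eta^2}{|z-\zeta|^2}=-\eta\,{\rm Im}\,G(z).
$$
Then $|G'(z)|\le\kappa_P/\eta^2\le|G(z)|/\eta$. Since $P''/P'=G+G'/G$, it follows that $\kappa_{P'}\ge\kappa_P-1$. Now take $P=\omega^{(j)}$, of degree $n'=n-j\ge n/2$. Then $\kappa_P\ge\tau-j$, and (\ref{tau}) gives
\begin{equation}\label{kP}
\kappa_P\ge r/8,\qquad n'-\kappa_P\le16Lm .
\end{equation}

We may assume $P(x)\ne0$. Write $(z-\zeta)^{-1}=G(z)/n'+\varepsilon_\zeta$. Since $|G(z)|\ge\kappa_P/\eta$,
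$$
\sum_\zeta|\varepsilon_\zeta|^2=\frac{\kappa_P}{\eta^2}-\frac{|G(z)|^2}{n'}\le\frac{\kappa_P(n'-\kappa_P)}{n'\eta^2}.
$$
We also have the identity
$$
G(x)-G(z)=\sum_\zeta\frac{z-x}{(x-\zeta)(z-\zeta)}=(z-x)\Big(\frac{G(x)G(z)}{n'}+\sum_\zeta\frac{\varepsilon_\zeta}{x-\zeta}\Big).
$$
Apply the Cauchy--Schwarz inequality to the last sum, divide by $|G(z)|$, and use $\eta\le|z-x|$. With $\lambda_P^2=\sum_\zeta(x-\zeta)^{-2}$ this gives
$$
1\le|z-x|\Big(\frac{|G(x)|}{\kappa_P}+\frac{|G(x)|}{n'}+\lambda_P\sqrt{\frac{n'-\kappa_P}{n'\kappa_P}}\Big)
\le C|z-x|\Big(\frac{|G(x)|}r+\frac{\lambda_P}\gamma\Big),
$$
by (\ref{kP}). Finally, $\gamma\le r$ and $G(x)^2+\lambda_P^2=A_{j+1}(x)^2/P(x)^2$. Take the infimum over $z$. \eop

\head{Lemma 2.6}. Fix $x$ and write $a_j=\omega^{(j)}(x)$, $A_j=A_j(x)$. Suppose that $|a_j|\le\beta A_{j+1}$ for $0\le j<k$. Then for $1\le l\le k$,
$$
|a_{k-l}|\le(3\beta)^lA_k,\qquad\text{and}\qquad|a_{k-l}|\le2(3\beta)^{l-1}|a_{k-1}|\quad\text{if }x\in Z .
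$$

Proof: For $1\le j<k$, the definition (\ref{A}) gives
$$
A_j^2\le2|a_j|A_j+|a_{j-1}|A_{j+1}\le3\beta A_jA_{j+1}.
$$
So $A_j\le3\beta A_{j+1}$, and the first claim follows. The second is trivial for $l=1$. For $l\ge2$, use $|a_{k-l}|\le(3\beta)^{l-1}A_{k-1}$ and note that $A_{k-1}=\sqrt2\,|a_{k-1}|$ when $a_k=0$. \eop

\head{Proof of Theorem 2.2}: By Lemma 2.5, we may take $\beta=C\delta(x)/\gamma$ in Lemma 2.6. Together with Lemma 2.4 this gives $|\omega^{(k-l)}|\,g_l\le C\gamma^{-l}A_kg_0$ for $1\le l\le k$. Insert this in (\ref{basic}). \eop

\head{Proof of Theorem 2.3}: Let $P=\omega^{(k-1)}$ and $G=P'/P$. Then $G'=-\lambda^2$ and $A_k^2=P^2(G^2+\lambda^2)$. If $P(x)\ne0$, every zero of $P$ is at distance at least $1/\lambda(x)$ from $x$. Hence
\begin{equation}\label{slow}
\tfrac23\lambda(x)\le\lambda(y)\le2\lambda(x)\qquad\text{for }|y-x|\le\frac1{2\lambda(x)} .
\end{equation}

(a) Let $t\in Z$. Lemma 2.4, the second part of Lemma 2.6, and (\ref{basic}) give
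\begin{equation}\label{att}
\E(t)\le C\,|P(t)|\,g_0(t)/\delta(t).
\end{equation}
Since $A_k(t)=\lambda(t)|P(t)|$, Lemma 2.5 gives $\lambda(t)\delta(t)\ge c\gamma$.

Let $J$ be the interval $|x-t|\le1/(2\lambda(t))$. Choose $r_0$, and with it $\gamma\ge\sqrt{r_0}$, large. Then $\delta\ge\delta(t)/2$ on $J$. The number $S=\sup_Jg_0$ is finite. The derivative of $u[X,x]$ is $u[X,x,x]$, so by Lemma 2.4 the oscillation of $g_0$ on $J$ is at most
$$
|J|\sup_Jg_1\le\frac{CS}{\lambda(t)\delta(t)}\le\frac S2 .
$$
Thus $g_0\ge g_0(t)/2$ on $J$.

By (\ref{slow}) and $G(t)=0$,
$$
\tfrac49\lambda(t)^2|x-t|\le|G(x)|\le4\lambda(t)^2|x-t|,\qquad x\in J .
$$
At either endpoint $y$ of $J$ we therefore have $|P(y)|\asymp|P(t)|$ and
$$
|\omega^{(k)}(y)|\asymp A_k(y)\asymp\lambda(t)|P(t)| .
$$
For large $r_0$, Theorem 2.2 now gives $\E(y)\ge c\lambda(t)|P(t)|g_0(t)$. Comparing with (\ref{att}), we obtain
\begin{equation}\label{local}
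\Gamma_t\ge c\,\lambda(t)\,\delta(t)\ge c\gamma .
\end{equation}

(b) By Theorem 2.2 it suffices to show that $|\omega^{(k)}(x)|\ge\epsilon A_k(x)/5$. This is clear if $P(x)=0$, and it also holds if $|G(x)|\ge\frac29\epsilon\lambda(x)$. In the remaining case, (\ref{slow}) and $G'=-\lambda^2$ show that $G$ has a zero $t$ with $|t-x|<\epsilon/(2\lambda(x))\le\epsilon/\lambda(t)$. This contradicts the hypothesis. \eop

\head{Proof of the lower bound in Theorem 2.1}: For $r\ge r_0$, apply Theorem 2.3(a) at a point of $Z$ where $\E$ is largest. For $r<r_0$, use $\Gamma(X)\ge1$ and $\gamma\le r_0$. \eop

\head{Proof of Theorem 2.4}: By (\ref{local}) we only have to estimate $\lambda$ and $\delta$. Under (\ref{cheb}), a subinterval of $[0,\pi]$ of length $\ell$ contains $n\ell/\pi+O(1)$ of the $\theta_j$. Hence there are $k$ nodes within $C(1+n\sqrt{1-t^2})/n^2$ of $t$. By Rolle's theorem there is a zero of $\omega^{(k-1)}$ within the same distance, so
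\begin{equation}\label{lam}
\lambda(t)\ge\frac{cn^2}{1+n\sqrt{1-t^2}} .
\end{equation}
Also, the number $\mathcal N(d)$ of nodes within distance $d$ of $t$ is at most $C+Cn\min(d/\sqrt{1-t^2},\sqrt d)$.

Let $z=\xi+i\eta$ satisfy $\kappa(z)\ge\tau$, and put $h=|z-t|$. The area of the triangle with vertices $z,t,x_j$ shows that $\eta\,|t-x_j|\le h\,|z-x_j|$. Therefore
$$
\frac r4\le\kappa(z)\le\sum_j\min\Big(1,\frac{h^2}{(t-x_j)^2}\Big)
=\int_h^\infty\frac{2h^2}{y^3}\,\mathcal N(y)\,dy
\le C+Cn\min\Big(\frac h{\sqrt{1-t^2}},\sqrt h\Big).
$$
For $r\ge r_1$ this forces $h\ge cr(r+n\sqrt{1-t^2})/n^2$.

If $16Lm\le n$ we can say more. At least $n/2$ nodes lie at distance at least some $c_0=c_0(\sigma)>0$ from $\xi$. Hence
$$
Lm\ge n-\kappa(z)\ge\frac n2\,\frac{c_0^2}{c_0^2+\eta^2},
$$
and so $h\ge\eta\ge c\sqrt{n/m}$. If $16Lm>n$, then $n/m$ is bounded. In both cases
\begin{equation}\label{del}
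\delta(t)\ge c\sqrt{\frac nm}\ \frac{r(r+n\sqrt{1-t^2})}{n^2}.
\end{equation}
Multiply (\ref{lam}) by (\ref{del}). \eop

\head{Proof of (\ref{analytic}) and of the lower bound in Theorem 2.5}: For $x\in[-1,1]$, the maps $u\mapsto u[x,\cdot\,]$ and $u\mapsto(\,\cdot-x)u$ have norms at most $2/D_\rho$ and $D_\rho+2$ on the bounded analytic functions inside $E_\rho$. The first adds the knot $x$ to a divided difference, and the second removes it. Thus $g_l(x)\asymp d(X)$ for $0\le l\le k$.

Tur\'an's inequality \cite{turan} states that $\|P'\|\ge\frac16\sqrt{\deg P}\,\|P\|$ in the maximum norm on $[-1,1]$, whenever all zeros of $P$ lie in $[-1,1]$. It shows that the right-hand side of (\ref{basic}) is at most $Cn^{-1/2}d(X)\|\omega^{(k)}\|$. This proves the first relation in (\ref{analytic}).

For $n\ge2k$ and $j<k$, the sum $\sum(x-\zeta)^{-2}$ over the zeros of $\omega^{(j)}$ is at least $n/8$. So Lemma 2.6 applies with $\beta=\sqrt{8/n}$. At $t\in Z$, formula (\ref{leibniz}) then gives
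$$
\E(t)=k\,|\omega^{(k-1)}(t)|\,g_1(t)\,\big(1+O(n^{-1/2})\big),
$$
which is the second relation. Finally, $\Gamma(X)\ge c\|\omega^{(k)}\|/\|\omega^{(k-1)}\|\ge c\sqrt n$. \eop

\bigskip
\setcounter{equation}{0}
\setcounter{section}{3}

\noindent{\bf 3. Optimality of the Gain}

We now prove the upper bounds for $\inf_X\Gamma(X)$. The nodes will gather at the two endpoints, as in the classical test cases for Tur\'an's inequality. In this section $\|\cdot\|$ is the maximum norm on $[-1,1]$. For positive integers $a+b=n$ put
$$
\omega_0(x)=(x-1)^a(x+1)^b,\qquad R_z(x)=\frac{\omega_0(x)}{z-x},
$$
$$
x_*=\frac{b-a}n,\qquad H=|\omega_0(x_*)|,\qquad\Lambda=\sqrt{\frac{n^3}{4ab}} .
$$

\head{Lemma 3.1}. There is an integer $b_0=b_0(k)\ge k+2$ such that for $a,b\ge b_0$,
\begin{equation}\label{up}
\|\omega_0^{(j)}\|\le CH\Lambda^j\quad(0\le j\le k),\qquad\|R_1^{(k)}\|\le\frac{CH\Lambda^k}{1-x_*},
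\end{equation}
and $\omega_0^{(k)}$ has a simple zero $t\in(-1,1)$ with
\begin{equation}\label{low}
|\omega_0^{(k-1)}(t)|\ge cH\Lambda^{k-1},\qquad|R_z^{(k)}(t)|\ge\frac{cH\Lambda^{k-1}}{(z-x_*)^2}\quad(z=1,3).
\end{equation}

Proof: Substitute $x=x_*+y/\Lambda$ and let $\min(a,b)\to\infty$. The numbers $\Lambda(1-x_*)=\sqrt{an/b}$ and $\Lambda(1+x_*)=\sqrt{bn/a}$ are at least $\sqrt a$ and $\sqrt b$, respectively. Expanding the logarithm shows that $\omega_0(x)/\omega_0(x_*)$, $R_1(x)/R_1(x_*)$ and $R_3(x)/R_3(x_*)$ all tend to $\phi(y)=e^{-y^2/2}$, locally uniformly for complex $y$. So their derivatives converge as well.

Let $f$ be $\omega_0$ or $R_1$, and let $j\le k$. Then $f^{(j)}(\pm1)=0$, and $f^{(j+1)}$ has at most $j+1$ zeros in $(-1,1)$. The function $\phi^{(j+1)}$ has $j+1$ simple real zeros, and by Hurwitz's theorem they attract all of these. Hence $|f^{(j)}|$ attains its maximum at a bounded value of $y$, which proves (\ref{up}).

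Let $t$ be the zero of $\omega_0^{(k)}$ that corresponds to a fixed zero of $\phi^{(k)}$. The function $\phi^{(k-1)}$ does not vanish at that zero. This gives the first part of (\ref{low}), and also $|R_z^{(k-1)}(t)|\ge cH\Lambda^{k-1}/(z-x_*)$. Differentiating $(z-x)R_z=\omega_0$ gives $(z-t)R_z^{(k)}(t)=kR_z^{(k-1)}(t)$. Since $z-t\asymp z-x_*$, the second part follows. \eop

\head{Proof of the upper bound in Theorem 2.5}: Take $a=\lfloor n/2\rfloor$, and let $a$ distinct nodes tend to $1$ and the other $b$ to $-1$. The simple zero $t$ persists under small perturbations of $\omega_0$. By (\ref{analytic}) and Lemma 3.1, $\limsup\Gamma(X)\le C\Lambda\le C\sqrt n$. \eop

\head{Proof of the upper bound in Theorem 2.1}: We distinguish three cases.

{\it Case 1: $m>2b_0$.} Let $a=r+b_0$ and $b=m-1-b_0$, so that $b\ge\max(b_0,m/3)$. Fix distinct nodes $x_1,\dots,x_{n-r-2}$ in $(-1,1)$, with $b$ of them near $-1$ and the rest near $1$. Put $x_{n-j}=1-j\epsilon$ for $0\le j\le r+1$, and let $\epsilon\to0$. In this limit, the implied constants may depend on everything except $\epsilon$ and $u\in\F$.

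Subtracting a polynomial of degree $r-1$ does not change the error. So we may assume that $u,\dots,u^{(r-1)}$ are $O(1)$. Consider Newton's formula
$$
u_N(x)=\sum_{j=1}^nu[x_1,\dots,x_j]\prod_{l<j}(x-x_l).
$$
A divided difference on at most $r$ of the moving nodes is $O(1)$. On $r+1$ consecutive moving nodes it is $O(\epsilon^{-1/p})$, by the Peano formula and scaling. The fixed nodes can be removed by the recurrence for divided differences, with denominators bounded away from zero. Hence every coefficient with $j<n$ is $O(\epsilon^{-1/p})$.

The last coefficient can be much larger. Take $u(x)=\epsilon^{r-1/p}\psi((x-1)/\epsilon)$, where $\psi$ is smooth, supported in $(-\frac12,\frac12)$, and has $\psi(0)\ne0$ and $\|\psi^{(r)}\|_p\le1$. Then $u[X]=u(1)/\omega'(1)$ has exact order $\epsilon^{-1-1/p}$. It follows that
$$
\frac{\E(x)}{\sup_{u\in\F}|u[X]|}\longrightarrow\Big|\frac{d^k}{dx^k}\,\frac{\widetilde\omega(x)}{x-1}\Big|
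$$
uniformly on $[-1,1]$, where $\widetilde\omega$ is the limit of $\omega$. Now let the fixed nodes tend to $\pm1$. By Lemma 3.1,
$$
\inf_X\Gamma(X)\le\frac{\|R_1^{(k)}\|}{|R_1^{(k)}(t)|}\le C\Lambda(1-x_*)=C\sqrt{\frac{an}b}\le C\gamma .
$$

{\it Case 2: $m\le2b_0$, and $n$ is large in terms of $k$.} Here $\gamma\asymp n$. Let $b=4b_0+2k+4$ and $a=n-b\ge b$. Take $a$ distinct nodes within $1/4$ of $1$, and $b$ within $1/4$ of $-1$.

Let $x\in[-1,1]$, $0\le l\le k$, $Y=(X,x^{(l+1)})$ and $\nu=n+l$. Every real $\xi$ is at distance at least $1/2$ from at least $b$ nodes. Thus
$$
\kappa_Y(\xi+i/2)\le\nu+1-b/2\le\nu-s-1\qquad\text{for }s\le2b_0+k .
$$
Lemma 2.1, with $\nu$ in place of $r$ and $q=1$, gives $\|K_\nu^{(s)}\|_\infty\le Cn^{s+1}/\nu!$ for $1\le s\le2b_0+k$. The same bound holds for $s=0$, because $\|K_\nu\|_\infty^2\le\|K_\nu\|_1\|K_\nu'\|_\infty$. By (\ref{var}) we also have $\|K_\nu^{(s)}\|_1\le Cn^s/\nu!$ for these $s$. Taking $s=\nu-r$, we find
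$$
g_l(x)=\|K_\nu^{(\nu-r)}\|_q\le\frac{Cn^{\nu-r+1/p}}{\nu!}\le\frac{Cn^{1/p}}{r!}.
$$
Let the nodes tend to $\pm1$. Then (\ref{basic}) and (\ref{up}) give
$$
\limsup\,\sup_x\E(x)\le Cn^{1/p}H\Lambda^k/r! .
$$

For a lower bound at the zero of $\omega^{(k)}$ that tends to $t$, take $u(x)=1/(3-x)$. We have
$$
u(x)-u_N(x)=\frac{\omega(x)}{(3-x)\,\omega(3)},\qquad
\|u^{(r)}\|_{L^p(-1,1)}\le Cr!\,2^{-r}n^{-1/p},
$$
and $\omega_0(3)=2^{n+b}\le C2^r$. By (\ref{low}),
$$
\liminf\,\max_Z\E\ge cn^{1/p}H\Lambda^{k-1}/r! .
$$
Hence $\inf_X\Gamma(X)\le C\Lambda\le Cn\le C\gamma$.

{\it Case 3: $n$ is bounded in terms of $k$.} Only finitely many pairs $(n,r)$ occur, and for each we fix any $X$. The error functional at a point of $Z$ is nonzero. For every $p$, $\E$ lies between half its value for $p=\infty$ and twice its value for $p=1$. So $\Gamma(X)\le C\le C\gamma$. \eop

\bigskip
\setcounter{equation}{0}
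\setcounter{section}{4}

\noindent{\bf 4. Examples}

In both examples the nodes are the zeros of the Chebyshev polynomial $T_n$, so that $\omega=2^{1-n}T_n$, and $n$ is large.

{\it Example 1}. Consider the analytic class. Hermite's contour integral gives $d(X)\le C(2/\rho)^n$, and the function $u=\rho^{-N}T_N$ gives the reverse inequality. Theorem 2.5 yields
$$
\sup\E\asymp N^{2k}\rho^{-N},\qquad\E(t)\asymp|T_n^{(k-1)}(t)|\,\rho^{-N}\quad(t\in Z).
$$
For $k=1,2$ this contains, up to constants, the derivative estimates of \cite[Theorem 2.1]{zhang}. For $k=1$ the gain has exact order $N^2$.

{\it Example 2}. Take $k=1$, $r=n$ and $p=\infty$, the setting of the classical remainder formula. Then $g_0=1/n!$. At $t=\cos(j\pi/n)\in Z$ we have
$$
g_1(t)=\frac{\|M'\|_1}{(n+1)!}=\frac{2\|M\|_\infty}{(n+1)!},
$$
where $M$ is the B-spline density with knots $X,t,t$. This is the density of a convex combination of the knots with weights uniform on the simplex \cite{cs}. Its variance is at most $1/(n+3)$, so $\|M\|_\infty\ge c\sqrt n$. Lemma 2.4 and (\ref{del}) give the reverse inequality. With Theorem 2.2 we obtain
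$$
\E(t)\asymp\frac{2^{-n}}{\sqrt n\;n!},\qquad\sup\E\asymp\frac{n^2\,2^{-n}}{n!},\qquad\Gamma_t\asymp\frac{n^{3/2}}{\sqrt{1-t^2}},
$$
since $\lambda(t)=n/\sqrt{1-t^2}$. The gain has exact order $N^{5/2}$, and the bound of Theorem 2.4 is attained at every superconvergence point.

\vskip.2in

{\bf Concluding Remarks}. Superconvergence at the zeros of $\omega^{(k)}$ holds for all real nodes, and Theorem 2.1 gives the exact order of the gain that can be guaranteed at each level of smoothness. The results concern worst-case errors over a class; the error of one particular function may be small elsewhere too.

We have not determined the best constants or their dependence on $k$. Theorem 2.4 is a lower bound, and we have shown it to be sharp only in the setting of Example 2.

\medskip
\end{document}
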